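\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dic}{\mathrm{Dic}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Integrality of the Witten Index of the $(2,0)$-theory on Spherical Space Forms for All Gauge Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Localization expresses the Witten index of the twisted $(2,0)$-theory on $S^3/\Gamma\times S^2$, with timelike surface operators, as a sum of Ray-Singer torsions and characters over irreducible flat connections. Albrychiewicz, Franco Valiente and Ganor showed that this sum of irrational numbers is an integer for dicyclic $\Gamma$ and gauge algebra $\mathfrak{su}(2)$. We prove integrality for every freely acting $\Gamma$, every compact semisimple gauge group $G$, and all surface operators and 't~Hooft flux weights. We also show that the sum is divisible by $|\pi_1(G)|$. The proof identifies the index with a Grothendieck residue defined over $\Z$ and needs no classification of flat connections. It extends to a class of five-manifolds in which every finite group occurs as a fundamental group.
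\end{abstract}

\section{Introduction}

The purpose of this paper is to show that the torsion formula for the Witten index of the 6d $(2,0)$-theory on a spherical space form times $S^2$ always gives an integer. Let $M=S^3/\Gamma$, where $\Gamma\subset\mathrm{SO}(4)$ is finite and acts freely. After reduction on the time circle, the theory on $X_5=M\times S^2$ becomes twisted 5d super Yang-Mills theory with some gauge group $G$, and its path integral localizes on flat connections $\rho:\Gamma\to G$ \cite{BG,AFG}. We call $\rho$ \emph{irreducible} if its centralizer $Z(\rho)\subset G$ is finite. The other connections have fermionic zero modes and drop out. An irreducible one contributes $\tau(\rho)/|Z(\rho)|$, where $\tau(\rho)$ is the Ray-Singer torsion of $M$ in the adjoint representation. Surface operators insert characters.

Albrychiewicz, Franco Valiente and Ganor \cite{AFG} evaluated this sum for $\Gamma=\Dic_k$ and $G=\mathrm{SU}(2)$ or $\mathrm{SO}(3)$. They established its integrality by summing trigonometric series, and matched it with Chern-Simons theory. Other groups $\Gamma$ were left for future work.

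Similar sums appear as twisted indices in the 3d-3d correspondence. Their integrality was tested in examples in \cite{GKP} and conjectured by Gang, Kim and Yoon \cite{GKY}. It has been proved for torus knot exteriors \cite{TY,MT} and twist knot exteriors \cite{TTY}, and some closed surgeries were studied in \cite{Wak}. These proofs concern $\mathrm{SL}_2$ and use explicit equations for the character variety. The idea of treating such sums as residues goes back at least to Yoon \cite{Yoon}. Modular data have been extracted from flat connections on Seifert manifolds in \cite{CQW,BSW}, and adjoint torsion for general semisimple groups is studied in \cite{IM}. We know of no earlier integrality theorem that covers all gauge groups.

Our main result is the following. Put $C=\pi_1(G)$, and let $w(\rho)\in H^2(M;C)$ be the 't~Hooft flux of $\rho$, that is, the obstruction to lifting it to the universal cover $\widetilde G$.

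\begin{theorem}\label{main}
Let $M=S^3/\Gamma$ be any spherical space form and $G$ any compact connected semisimple group. For every character $v$ of $H^2(M;C)$, all $\gamma_1,\dots,\gamma_n\in\Gamma$ and all finite-dimensional representations $R_1,\dots,R_n$ of $G$,
\begin{equation}\label{index}
I=\frac1{|C|}\sum_{[\rho]\ \mathrm{irreducible}}
v(w(\rho))\,\frac{\tau(\rho)}{|Z(\rho)|}\prod_{i=1}^n\chi_{R_i}(\rho(\gamma_i))\quad\text{is an integer.}
\end{equation}
\end{theorem}

The sum is over conjugacy classes, and $\tau(\rho)$ is given in closed form in \eqref{closed}. The index of \cite{AFG} is $|C|\,I$, so the theorem is stronger than their statement already for $\mathrm{SO}(3)$. The $(2,0)$-theory requires a simply laced group, but the theorem does not. We take the localization formula as the definition of the index. Our results are mathematical statements about this finite sum.

Two features make \eqref{index} delicate. The reducible connections are omitted although they can be congruent to irreducible ones modulo a prime, and each term is divided by $|Z(\rho)|$. The denominators need not cancel within a Galois orbit: for $\mathrm{SO}(8)$ on the Poincar\'e sphere we will find $I=\frac43+\frac23$. We handle both features by adding a flag to each connection. This gives a proper moduli problem over $\Z$ whose stabilizers are diagonalizable in every characteristic.

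The paper is organized as follows. In \S\ref{sec:flat} we define a signed torsion and state a more general theorem. In \S\ref{sec:torsion} we compute this torsion on $S^3/\Gamma$ and show that its sign is constant. We write the index as a residue in \S\ref{sec:residue}, and prove that the residue is an integer in \S\ref{sec:integer}. Examples, including a match with Chern-Simons theory in higher rank, are in \S\ref{sec:examples}, and \S\ref{sec:concl} lists open questions. Appendix~\ref{app} contains a finiteness lemma.

\section{Flat Connections and Signed Torsion}\label{sec:flat}

Let $Y$ be a finite connected three-dimensional cell complex with finite fundamental group $\Gamma$ and Euler characteristic zero. Suppose it has one vertex, $a$ edges, $b$ two-cells and $c$ three-cells, so that $a-1=b-c$. The edges and two-cells give generators $x_i$ and relators $r_j(x)$. Each three-cell is attached by an identity among the relators \cite{Wh}. This is a word $z_l(x,y)$, a product of conjugates of $y_1^{\pm1},\dots,y_b^{\pm1}$ by words in $x$, such that in the free group
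\begin{equation}\label{identity}
z_l(x,1)=z_l(x,r(x))=1 .
\end{equation}

Since $\Gamma$ is finite, complexifying the gauge group changes neither the conjugacy classes of homomorphisms nor the finite centralizers. We therefore let $G$ also denote the corresponding split group scheme over $\Z$. Write $d=\dim G$, let $\g$ be the complex Lie algebra, and let $H=G/Z(G)$ be the adjoint group. Put
\[
A=G^a,\qquad R=r^{-1}(1)=\operatorname{Hom}(\Gamma,G)\subset A,\qquad \nu=(a-1)d=(b-c)d .
\]
The group $H$ acts on these by conjugation. As $H^1(\Gamma;\Ad\rho)=0$ for all $\rho$, the scheme $R_\C$ is a finite disjoint union of closed orbits. The orbit of $\rho$ has codimension $\nu+\dim Z(\rho)$.

The cochain complex of $Y$ with coefficients in $\Ad\rho$ is
\begin{equation}\label{complex}
\g\xrightarrow{\ \delta_0\ }\g^a\xrightarrow{\ \delta_1\ }\g^b\xrightarrow{\ \delta_2\ }\g^c .
\end{equation}
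Here $-\delta_0$ is the derivative of the conjugation action, $\delta_1$ is the derivative of $r$ at $\rho$, and $\delta_2$ is the derivative of $z$ with respect to $y$ at $(\rho,1)$. For irreducible $\rho$ we have $H^0=H^1=0$. Let $e$ be a $\Z$-basis of $\Lie G$. Choose $\nu$ vectors $u$ that complete $\delta_0e$ to a basis of $\g^a$, and $cd$ vectors $u'$ that complete $\delta_1u$ to a basis of $\g^b$. The signed torsion is
\begin{equation}\label{signed}
\cT(\rho)=\frac{[\delta_0e,u]\,[\delta_2u']}{[\delta_1u,u']},
\end{equation}
where brackets are determinants with respect to copies of $e$. It does not depend on $u$ or $u'$, and it vanishes exactly when \eqref{complex} is not acyclic. If $Y$ is a cell model of $M$, the complex is acyclic and $|\cT(\rho)|=\tau(\rho)$ by the Cheeger-M\"uller theorem \cite{Ch,Mu}, in the normalization of \cite{AFG}.

\begin{theorem}\label{general}
Put $\kappa=|C|^c$ if $H_3(Y;\Z)$ has rank $c$, and $\kappa=1$ otherwise. For every character $v$ of $H^2(Y;C)$ and every invariant function $f\in\Z[A]^H$,
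\[
\sum_{[\rho]\ \mathrm{irreducible}} v(w(\rho))\,\frac{\cT(\rho)\,f(\rho)}{|Z(\rho)|}\ \in\ \kappa\Z .
\]
\end{theorem}

Every representation of $G$ is defined over $\Z$, so the products of characters in \eqref{index} belong to $\Z[A]^H$.

Theorem \ref{general} also has a five-dimensional meaning. Thicken $Y$ to an oriented six-dimensional handlebody $N$ with one handle for each cell, and put $X_5=\partial N$. Then $\pi_1(X_5)=\Gamma$. If \eqref{complex} is acyclic, Poincar\'e-Lefschetz duality gives $\tau(X_5,\rho)=\cT(\rho)^2$. Otherwise $H^2(N;\Ad\rho)$ is nonzero and injects into $H^2(X_5;\Ad\rho)$, so there are fermionic zero modes. Thus $\cT$ is a choice of sign for the one-loop factor $\sqrt{\tau(X_5,\rho)}$ of \cite{BG,AFG}, and with this choice the index on $X_5$ is an integer. Every finite group occurs: a presentation complex of a finite group has positive Euler characteristic, so one can attach three-cells until it is zero.

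\section{Ray-Singer Torsion for Spherical Space Forms}\label{sec:torsion}

The manifold $M$ is Seifert fibered over $S^2$ with three exceptional fibers, of orders $p_1,p_2,p_3\geq1$. Let $h$ be the central class of a regular fiber, and let $c_i$ be the exceptional fibers, oriented so that $c_i^{p_i}=h$. For an orthogonal representation $V$ of $\Gamma$ without invariant vectors, define
\begin{equation}\label{closed}
\tau(V)=\lim_{t\to1^-}\frac{\prod_{i}\det(1-t^{1/p_i}c_i)}{\det(1-th)}
=\frac{\prod_{i}p_i^{-\dim V^{c_i}}\det{}'(1-c_i)}{\det{}'(1-h)} ,
\end{equation}
where $\det'$ omits zero eigenvalues. That this is the absolute value of the torsion is classical \cite{Fried,Freed}. To deduce Theorem \ref{main} we also need the sign.

\begin{proposition}\label{sign}
There is a cell model $Y$ of $M$ with $c=1$, and a sign $\epsilon$ independent of $\rho$, such that $\cT(\rho)=\epsilon\,\tau(\Ad\rho)$ for all irreducible $\rho$. Moreover $\tau(\Ad\rho)>0$.
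\end{proposition}

\begin{proof}
Remove a neighborhood of a regular fiber from $M$. The remaining manifold $M_0$ is simple homotopy equivalent to the presentation complex of $\langle h,c_1,c_2,c_3\mid c_i^{p_i}=h\rangle$. We obtain $Y$ by attaching a two-cell along the meridian $\mu$ of the removed fiber, and then one three-cell.

Let $V=\Ad\rho$ and $0<t\le1$. Deform $V$ on $M_0$ by setting $h_t=th$ and $c_{i,t}=t^{1/p_i}c_i$. The meridian then acts by a scalar $\mu_t=t^{\phi}$, with $\phi$ rational. Let $D_t=(V\to V^4\to V^3)$ be the cochain complex of $M_0$, with differentials $\partial_0,\partial_1$. For $t<1$ it is acyclic. Take for $u$ the coordinates of the three edges $c_i$. The Fox derivative of $c_i^{p_i}$ is $(1-h_t)/(1-c_{i,t})$, so
\begin{equation}\label{M0}
\cT(D_t)=\pm\frac{\prod_i\det(1-c_{i,t})}{\det(1-h_t)^2}.
\end{equation}
All signs $\pm$ in this proof depend only on $d$.

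Restriction to the boundary torus gives maps $J_\mu,J_h:V^4\to V$ and $J:V^3\to V$, continuous in $t$, with
\[
J_\mu\partial_0=\mu_t-1,\qquad J_h\partial_0=h_t-1,\qquad
J\partial_1=(h_t-1)J_\mu-(\mu_t-1)J_h .
\]
For $t<1$ put $q_t=(\mu_t-1)(h_t-1)^{-1}$. These identities show that the following maps define a complex $E_t=(V\to V^4\to V^3\oplus V\to V)$:
\[
\delta_0=\partial_0,\qquad \delta_1=(\partial_1,\ J_\mu-q_tJ_h),\qquad
\delta_2(\xi,\xi')=J\xi-(h_t-1)\xi' .
\]
The same formulas with $t=1$ and $q_t$ replaced by $0$ give the complex \eqref{complex} of $Y$. The complex $E_t$ is an extension of $D_t$ by the two-term complex $1-h_t:V\to V$ in degrees $2$ and $3$. Hence $\cT(E_t)=\pm\cT(D_t)\det(1-h_t)$.

As $t\to1$, $q_t$ tends to $\phi\Pi$, where $\Pi$ is the projector on $V^h$. We claim that the limit $E_1$ has the same torsion as $Y$. Since $h$ is central, any one-cocycle $\alpha$ of $D_1$ satisfies $(\gamma-1)\alpha(h)=(h-1)\alpha(\gamma)$ for all $\gamma$. Thus $\Pi\alpha(h)$ is $\Gamma$-invariant, and so it is zero. It follows that $\Pi J_h=K\partial_1$ for some linear map $K:V^3\to V^h$. The automorphism $(\xi,\xi')\mapsto(\xi,\xi'-\phi K\xi)$ in degree $2$ has determinant one and carries the complex of $Y$ to $E_1$. This proves the claim.

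In particular $E_1$ is acyclic. By continuity and \eqref{M0}, $\cT(\rho)$ is $\pm$ the limit in \eqref{closed}, which is therefore finite and nonzero. The second form of \eqref{closed} follows from $1-t^{1/p}\sim(1-t)/p$. Finally, $\Ad\rho$ is orthogonal on the compact Lie algebra, so every determinant in the limit is positive for $t<1$.
\end{proof}

For this model $H_3(Y;\Z)=\Z$, so $\kappa=|C|$. Theorem \ref{main} thus follows from Theorem \ref{general}, which we now prove.

\section{The Index as a Residue}\label{sec:residue}

We work with $H$-equivariant sheaves over $\Z$, or equivalently on the quotient stack $[A/H]$. Let $H^\nu_R([A/H],\cO)$ denote equivariant cohomology with supports in $R$. Its elements play the role of gauge invariant delta functions on the flat connections.

Let $\vol$ be the product of the integral Haar forms on the factors of $A$. For irreducible $\rho$, take a smooth slice $S\subset A_\C$, of dimension $\nu$, which is transverse to the orbit and meets $R$ only at $\rho$. Contracting $\vol$ with the vector fields generated by $e$ gives a top form $\vol_S$ on $S$. If $u$ is a basis of $T_\rho S$, then $\vol_S(u)=\pm[\delta_0e,u]$. For $\theta\in H^\nu_R([A/H],\cO)$, let $\Res_\rho\theta$ be the Grothendieck residue of $\theta|_S\,\vol_S$ at $\rho$. In this section and the next, signs $\pm$ never depend on $\rho$.

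\begin{proposition}\label{class}
There is a class $\theta\in H^\nu_R([A/H],\cO)$ such that, for every irreducible $\rho$ and every slice,
\[
\Res_\rho\theta=\pm\,\kappa^{-1}\,v(w(\rho))\,\cT(\rho)\,f(\rho).
\]
\end{proposition}

\subsection{Construction of the Class}

The scheme $A\times G^b$ has two sections over $A$, namely $i_0(x)=(x,1)$ and $i_1(x)=(x,r(x))$. Put $G'=\widetilde G$ if $H_3(Y;\Z)$ has rank $c$, and $G'=G$ otherwise. The words $z_l$ define a morphism
\[
z:A\times G^b\longrightarrow G'^{\,c}.
\]
Indeed, in the first case the untwisted boundary of each three-cell vanishes. Every variable then has exponent sum zero in $z_l$, so the word map on $\widetilde G^{a+b}$ descends to $G^{a+b}$. By \eqref{identity}, both sections lie in $z^{-1}(1)$.

Write $\cO_1$ for the structure sheaf of the identity section of a group scheme, and put $\mathcal E=Lz^*\cO_1$. This is a perfect complex in nonpositive degrees, with $\mathcal H^0(\mathcal E)=\cO_{z^{-1}(1)}$. Restriction to the two sections gives morphisms $\varepsilon_j:\mathcal E\to i_{j*}\cO_A$.

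The derived dual of the structure sheaf of a regular embedding of codimension $q$ is the determinant of the normal bundle, placed in degree $q$ \cite{RD}. The normal bundles of $1\in G'^{\,c}$ and of $i_0$ are sums of adjoint representations, and integral bases trivialize their determinants equivariantly. We can therefore form the composite
\begin{equation}\label{psi}
i_{0*}\cO_A[-bd]\cong(i_{0*}\cO_A)^\vee\xrightarrow{\ \varepsilon_0^\vee\ }\mathcal E^\vee\cong\mathcal E[-cd]\xrightarrow{\ \varepsilon_1\ }i_{1*}\cO_A[-cd].
\end{equation}
By adjunction, \eqref{psi} is a morphism
\[
\psi:\cK\longrightarrow\cO_A[\nu],\qquad \cK=Li_1^*\,i_{0*}\cO_A=Lr^*\cO_1 .
\]
Since $\cK$ is supported on $R$, $\psi$ factors canonically through the local cohomology complex of $R$.

Next we include the flux. Regard $C$ as the group scheme $\ker(\widetilde G\to G)$, and let $D$ be the cokernel of the coboundary $C^a\to C^b$. The group $D(\C)$ contains $H^2(Y;C)$, and we extend $v$ to a character of $D$. The isogeny $\overline G=\widetilde G^b/\operatorname{im}(C^a)\to G^b$ is flat with kernel $D$. The map $r$ lifts to $\bar r:A\to\overline G$, and $\bar r(\rho)=w(\rho)$ for flat $\rho$. Hence $\cK=L\bar r^*\cO_D$. The invariant regular function $v$ on $D$ now defines a morphism $v:\cO_A\to\cK$. Near a complex point $\rho$ of $R$, it is $v(w(\rho))$ times the natural map $\cO_A\to\cK$. We set
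\[
\theta=f\cdot(\psi\circ v)\in H^\nu_R([A/H],\cO).
\]

\subsection{Its Residue at a Flat Connection}

The construction commutes with base change to $S$, and the residue can be computed in formal coordinates. The map $r|_S$ is an immersion at $\rho$, because $\delta_1$ is injective on $T_\rho S$. We may thus choose coordinates $s=(s_1,\dots,s_\nu)$ on $S$ and $y=(y',y'')$ on $G^b$ such that
\[
r(s)=(s,0),\qquad \partial_s=u,\qquad(\partial_{y'},\partial_{y''})=(\delta_1u,u')\quad\text{at the origin}.
\]
In coordinates centered at $1\in G'^{\,c}$ we can write $z=B(s,y)\,y$, where $B$ is a matrix with $B(0,0)=\delta_2$.

Now $\mathcal E$ is the Koszul complex of $z$, and $i_{0*}\cO$ is resolved by the Koszul complex of $y$. The morphism $\varepsilon_0^\vee$ is given by the exterior powers of $B$. The remaining part of \eqref{psi} projects to the top degree $cd$ and sets $y=r(s)$. Therefore $\psi$ acts as follows: it contracts a form of degree $\nu$ in the $dy$'s with the integral generator of $\det\g^b$, and applies $\Lambda^{cd}B(s,r(s))$ to the result.

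The Koszul complex $\cK$ of $r(s)=(s,0)$ contains the Koszul complex of $s$, and the natural map $\cO\to\cK$ factors through it. Its generator in degree $-\nu$ is $dy'_1\wedge\dots\wedge dy'_\nu$. So $\theta|_S$ is the generalized fraction
\[
\theta|_S=v(w(\rho))\left[\begin{matrix}f(s)\,g(s)\\ s_1,\dots,s_\nu\end{matrix}\right],\qquad g=\psi(dy'_1\wedge\dots\wedge dy'_\nu).
\]
At the origin, the integral generator of $\det\g^b$ is the wedge of all the vectors $\partial_y$, divided by $[\delta_1u,u']$. Contraction leaves the wedge of the vectors $u'$, and we find
\[
g(0)=\pm\frac{[\delta_2u']}{\kappa\,[\delta_1u,u']}.
\]
The factor $\kappa$ arises because the last determinant is measured in an integral basis of $\Lie G'^{\,c}$, and $\Lie\widetilde G$ has index $|C|$ in $\Lie G$. Multiplying by $\vol_S(u)$ and comparing with \eqref{signed} proves Proposition \ref{class}.

\section{Integrality of the Residue}\label{sec:integer}

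Adding a new generator $x$ together with the relator $x$ changes $\cT$ only by an overall sign. We may therefore assume $a\geq d+2$. Theorem \ref{general} then follows from Proposition \ref{class} and the next statement.

\begin{proposition}\label{residue}
For every $\theta\in H^\nu_R([A/H],\cO)$, with residues computed on small Luna slices,
\[
\sum_{[\rho]\ \mathrm{irreducible}}\frac{\Res_\rho\theta}{|Z(\rho)|}\in\Z .
\]
\end{proposition}

\subsection{Adding a Flag}

We borrow a device from the theory of parabolic bundles. Let $F$ be the flag scheme of $H$, of relative dimension $\nu'$. For a point $y\in F$, let $B_y$ be its Borel subgroup and $N_y$ the unipotent radical. Choose a regular dominant weight $\beta$ of $H$ that pairs nontrivially with every Weyl conjugate of every fundamental coweight. Let $L$ be the ample line bundle on $F$ for which $B_y$ acts on $L_y^{-1}$ through $\beta$. Let $U\subset A\times F$ be the semistable locus, with quotient
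\[
\pi:U\longrightarrow Q=\operatorname{Proj}\bigoplus_{j\geq0}H^0(A\times F,L^j)^H .
\]
By Seshadri's theory \cite{Ses}, $Q$ is normal, of finite type over $\Z$, and projective over $\operatorname{Spec}\Z[A]^H$. The map $\pi$ sends closed invariant subsets to closed subsets, and each geometric fiber contains a unique closed orbit. In the language of \cite{Alp}, $[U/H]\to Q$ is an adequate moduli space.

\begin{lemma}\label{tame}
In every characteristic, the stabilizer of a geometric point of $U$ is a finite diagonalizable group scheme.
\end{lemma}

\begin{proof}
Let $(x,y)$ be the point and $\Sigma\subset B_y$ its stabilizer. Write $\bar x$ for the image of $x$ in $H^a$, and $P(\lambda)$ for the parabolic subgroup of a cocharacter $\lambda$. Semistability implies
\begin{equation}\label{HM}
\langle\beta,\lambda\rangle\le0\quad\text{for every cocharacter $\lambda$ of $B_y$ with all $\bar x_i\in P(\lambda)$.}
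\end{equation}
Otherwise $\lambda(t)x$ converges as $t\to0$ while $\lambda(t)$ contracts $L_y^{-1}$ to zero, so all invariant sections of positive degree vanish at $(x,y)$.

Suppose that the group scheme $\Sigma\cap N_y$ is nontrivial. Then there is an element $\zeta$, either a point $\zeta\neq1$ of $N_y$ or a vector $\zeta\neq0$ in $\Lie N_y$, that is fixed under conjugation by all $\bar x_i$. Some cocharacter contracts $\zeta$ to $1$, respectively to $0$. Fix a rational Weyl-invariant norm on cocharacters. By Kempf's theorem \cite[Theorem 3.4, Corollary 3.5]{Kem}, the cocharacters that maximize the ratio of the order of contraction to the norm all define the same parabolic subgroup $P$. This subgroup contains the centralizer of $\zeta$, and each of its maximal tori contains such an optimal cocharacter. In particular $\bar x_i\in P$.

Choose a maximal torus $T\subset P\cap B_y$ and an optimal $\lambda$ in $T$. In root coordinates on $N_y$, the element $\zeta$ involves a set $\Phi_\zeta$ of positive roots, and $\lambda$ maximizes
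\[
\min_{\alpha\in\Phi_\zeta}\langle\alpha,\lambda\rangle\big/\|\lambda\|>0
\]
among rational cocharacters of $T$. Let $\beta^\vee$ be the rational cocharacter dual to $\beta$ under the norm. It is strictly positive on every positive root. If $\langle\beta,\lambda\rangle\le0$, replacing $\lambda$ by $\lambda+\epsilon\beta^\vee$ increases the numerator to first order in $\epsilon>0$, while the norm increases at most to second order. This contradicts optimality. Hence $\langle\beta,\lambda\rangle>0$, which contradicts \eqref{HM}.

So $\Sigma$ embeds in the torus $B_y/N_y$ and is diagonalizable. If it were infinite, it would contain a nontrivial cocharacter $\lambda$, and all $\bar x_i$ would lie in $P(\lambda)\cap P(-\lambda)$. In a maximal torus of $B_y$ containing $\lambda$, write $\lambda$ as a positive combination of fundamental coweights $\varpi_j$ of a Weyl chamber containing it. Since $P(\lambda)\subset P(\varpi_j)$, \eqref{HM} and the choice of $\beta$ give $\langle\beta,\varpi_j\rangle<0$. Thus $\langle\beta,\lambda\rangle<0$. The same argument applies to $-\lambda$, a contradiction.
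\end{proof}

The lemma has two consequences. First, all orbits have dimension $d$, so the geometric fibers of $\pi$ are single orbits. Second, we can apply \cite[Theorem 9.3]{AHR}: for a stack of finite type over $\Z$ with affine diagonal, an adequate moduli space is a good moduli space if all closed points have linearly reductive stabilizers. This means that the invariant direct image $\pi^H_*$, from equivariant quasi-coherent sheaves on $U$ to sheaves on $Q$, is exact.

\subsection{A Trace with Values in $\Z$}

The relative dimension of $Q$ is $m=\nu+\nu'$. The canonical bundle of the stack $[U/H]$ is $\omega=\omega_U\otimes\det\Lie H$. We identify it with the pullback of $\omega_F$, using $\vol$ and an integral basis of $\Lie H$.

The cohomology of $\omega_F$ is $\Z$, with trivial action, in degree $\nu'$ only. Its generator therefore lifts to an equivariant class $\eta\in H^{\nu'}([F/H],\omega_F)$ with trace $1$ on $F$. The product $\theta\cup\eta$ restricts to a class on $[U/H]$, with values in $\omega$ and support in $(R\times F)\cap U$. This support is the full preimage of a closed subset $Q_R\subset Q$. By exactness of $\pi_*^H$, we obtain a class
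\begin{equation}\label{down}
\theta\cup\eta\in H^m_{Q_R}(Q,\pi^H_*\omega).
\end{equation}
Appendix \ref{app} shows that the closure of the image of $R$ in $\operatorname{Spec}\Z[A]^H$ is finite over $\Z$. Hence $Q_R$ is proper over $\Z$.

We next map $\pi_*^H\omega$ to the dualizing sheaf $\omega_Q$. Over any algebraically closed field, a point $x\in A$ with nontrivial stabilizer scheme centralizes either an element $\ne1$ of $H$ or a nonzero vector of $\Lie H$. The scheme-theoretic center of $H$ is trivial, so in both cases the centralizer in $G$ has dimension at most $d-1$. Such points $x$ therefore form a set of dimension at most $d+a(d-1)$, and so of codimension at least $a-d\geq2$.

Consequently, there is an open set $Q^\circ\subset Q$, with complement of codimension at least two, over which $\pi$ is an $H$-torsor. It is smooth over $\Z$, and on it $\pi^H_*\omega=\Omega^m_{Q^\circ/\Z}$. Since $Q$ is normal, $\omega_Q$ is reflexive and equals the direct image of $\Omega^m_{Q^\circ/\Z}$. Restriction to $Q^\circ$ thus defines $\pi_*^H\omega\to\omega_Q$.

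Finally, let $\overline Q$ be a normal projective closure of $Q$ over $\Z$. The proper set $Q_R$ is closed in $\overline Q$. Excision and the trace map of Grothendieck duality \cite{RD} give
\[
H^m_{Q_R}(Q,\omega_Q)\longrightarrow H^m(\overline Q,\omega_{\overline Q})\longrightarrow\Z .
\]
Applied to \eqref{down}, this produces an integer $\mathcal I$.

\subsection{The Total Residue}

The trace commutes with flat base change, so we can compute $\mathcal I$ over $\C$. There it is a sum of contributions from the disjoint orbits in $R_\C$.

If $\rho$ is reducible, its orbit has codimension greater than $\nu$ in the smooth variety $A_\C$. Local cohomology vanishes in degrees below the codimension, so the component of $\theta$ along this orbit is zero.

If $\rho$ is irreducible, its orbit is closed and its stabilizer $Z'=Z(\rho)/Z(G)$ is finite. By Luna's theorem \cite{Luna}, there is a smooth affine $Z'$-invariant slice $S$ such that $S/Z'\to A_\C/\!\!/H$ is \'etale and $H\times_{Z'}S$ is the pullback of $A_\C$ along this map. Shrink $S$ so that it meets $R$ only at $\rho$, and so that all its points have closed orbits and finite stabilizers. Then $S\times F\subset U$, and $(S\times F)/Z'$ is an \'etale neighborhood of the component of $(Q_R)_\C$ that belongs to $\rho$.

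The group $Z'$ acts generically freely on $S\times F$, so the quotient map has degree $|Z'|$. Pulling back a class of top forms along it multiplies the trace by $|Z'|$. On $S\times F$, our class is the exterior product of $\theta|_S\,\vol_S/|Z(G)|$ and $\eta$, up to sign. The factor $1/|Z(G)|$ appears because we now contract with a basis of $\Lie H$, in which $\Lie G$ has index $|Z(G)|$. The contribution of $\rho$ is therefore
\[
\pm\frac1{|Z'|}\cdot\frac{\Res_\rho\theta}{|Z(G)|}\cdot1=\pm\frac{\Res_\rho\theta}{|Z(\rho)|}.
\]
These contributions add up to the integer $\mathcal I$. This proves Proposition \ref{residue}, and with it Theorems \ref{general} and \ref{main}.

\section{Examples}\label{sec:examples}

We set $v=1$ throughout. Formula \eqref{closed} is multiplicative under direct sums, so it suffices to decompose $\Ad\rho$.

\subsubsection*{Index for $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$ on $S^3/\Dic_k$}

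In terms of the standard generators $r,s$ of $\Dic_k$, the exceptional fibers are $r,s,rs$, of orders $(k,2,2)$. Let $\sigma$ be the character with $\sigma(r)=1$ and $\sigma(s)=-1$. Let $V_j$ be the plane on which $r$ rotates by $2\pi j/k$ and $s$ acts as a reflection. Then
\begin{equation}\label{dic}
\tau(\sigma)=\frac4k,\qquad \tau(V_j)=4\sin^2\frac{\pi j}k\qquad(j\not\equiv0\bmod k).
\end{equation}
The irreducible $\mathrm{SU}(2)$ connections have $\Ad\rho=\sigma\oplus V_j$ with $j$ odd. For strings along $r^{q_1},\dots,r^{q_n}$ in the fundamental representation we get
\[
I=\frac{2^{n+3}}k\sum_{0<j<k,\ j\ \mathrm{odd}}\sin^2\frac{\pi j}k\prod_{i=1}^n\cos\frac{\pi jq_i}k ,
\]
which is the main formula of \cite{AFG}. For $\mathrm{SO}(3)$, Theorem \ref{main} says that their index is always even, in agreement with the values listed in \cite[\S7]{AFG}.

\subsubsection*{Index for $\mathrm{SU}(N)$ on the Poincar\'e sphere}

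Here $\Gamma$ is the binary icosahedral group and the orders are $(2,3,5)$. Label the nontrivial irreducible representations of its quotient $A_5$ by their dimensions. From \eqref{closed},
\[
\tau(\mathbf3)=1-\tfrac1{\sqrt5},\qquad\tau(\mathbf3')=1+\tfrac1{\sqrt5},\qquad\tau(\mathbf4)=\tfrac53,\qquad\tau(\mathbf5)=\tfrac32 .
\]
The irreducible connections, all with $|Z(\rho)|=N$, are as follows.
\[
\begin{array}{c|l|c}
N&\Ad\rho&\sum\tau\\\hline
2&\mathbf3\ \text{ or }\ \mathbf3'&2\\
3&\mathbf3+\mathbf5\ \text{ or }\ \mathbf3'+\mathbf5&3\\
4&\mathbf3+\mathbf3'+\mathbf4+\mathbf5\ \text{ (two connections)}&4\\
5&\mathbf3+\mathbf3'+2\cdot\mathbf4+2\cdot\mathbf5&5\\
6&2\cdot\mathbf3+2\cdot\mathbf3'+2\cdot\mathbf4+3\cdot\mathbf5&6
\end{array}
\]
Without sources, $I=1$ for $2\le N\le6$. The same holds for $\mathrm{SU}(N)/\Z_N$, where the centralizers are trivial and $|C|=N$. So the factor $|C|$ in Theorem \ref{main} cannot be enlarged for these groups.

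\subsubsection*{Index for $\mathrm{SO}(8)$ on the Poincar\'e sphere with $n$ strings}

An orthogonal representation has a finite centralizer exactly when it is a sum of distinct irreducible representations of real type. In dimension $8$ these are $\mathbf3+\mathbf5$, with $|Z(\rho)|=2$, and $\mathbf1+\mathbf3+\mathbf4$, with $|Z(\rho)|=4$, together with their Galois conjugates. Each gives one $\mathrm{SO}(8)$ conjugacy class. Both have
\[
\Ad\rho=3\cdot\mathbf3+2\cdot\mathbf3'+2\cdot\mathbf4+\mathbf5,\qquad\tau(\rho)=\tfrac83\,\tau(\mathbf3).
\]
Their vector characters on the fiber of order $3$ are $-1$ and $2$. With $n$ strings along that fiber,
\[
I=\tfrac43(-1)^n+\tfrac23\,2^n=2,\ 0,\ 4,\ 4,\ 12,\dots
\]
Neither Galois orbit contributes an integer by itself.

\subsubsection*{Index for $\mathrm{SO}(2\ell)$ on $S^3/\Dic_k$ from Chern-Simons theory}

Let $k\geq3$ be odd, $\ell\geq2$, and put $V_0=\mathbf1\oplus\sigma$. An irreducible connection is a sum of $\ell$ distinct planes $V_{j_i}$ with $0\le j_i\le(k-1)/2$. Its determinant is $\sigma^\ell$, so we need $\ell$ even and $k\geq2\ell-1$. Otherwise $I=0$. Such a sum gives one $\mathrm{SO}(2\ell)$ class if it contains $V_0$, and two if it does not. The classes thus correspond to Weyl orbits of regular elements $j\in(\Z/k)^\ell$. We have $|Z(\rho)|=2^\ell$ and
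\[
\Ad\rho=\ell\,\sigma\oplus\bigoplus_{\alpha>0}V_{\alpha\cdot j},\qquad
\tau(\rho)=\Big(\frac4k\Big)^{\ell}\prod_{\alpha>0}4\sin^2\frac{\pi\,\alpha\cdot j}k ,
\]
where $\alpha$ runs over the positive roots of $D_\ell$.

Let $\varrho$ be the Weyl vector. The Verlinde matrix of $\mathrm{Spin}(2\ell)$ at level $k-2\ell+2$ satisfies
\[
S_{0\lambda}^2=\frac1{4k^\ell}\prod_{\alpha>0}4\sin^2\frac{\pi\,\alpha\cdot(\lambda+\varrho)}k .
\]
The Weyl group acts freely on the regular $j$, and the root lattice has index two in $\Z^\ell$. So each orbit of $j$ comes from exactly two integrable weights $\lambda\in\Z^\ell$, through $j\equiv\lambda+\varrho$. For strings along $r^{q_i}$ we obtain
\[
I=2^\ell\sum_{\lambda\in\Z^\ell\ \mathrm{integrable}}S_{0\lambda}^2\prod_{i=1}^n\chi_{R_i}\big(e^{2\pi\sqrt{-1}\,q_i(\lambda+\varrho)/k}\big).
\]
This is a Verlinde sum on $S^2$, restricted to non-spinorial weights. The level is shifted by the dual Coxeter number, which extends the shift $k\to k-2$ of \cite{AFG}.

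\section{Conclusions and Further Directions}\label{sec:concl}

We have shown that the localization formula on $S^3/\Gamma\times S^2$ gives an integer for all $\Gamma$, all gauge groups and all timelike surface operators, even after division by $|\pi_1(G)|$. The factors in the formula each have an algebraic origin. The torsion is a local residue, the reducible connections drop out because their orbits have too large a codimension, and $|Z(\rho)|$ is the degree of a quotient map combined with the order of the center.

Several questions remain open. Our argument does not treat an arbitrary five-manifold with finite fundamental group, and in particular it does not treat $S^5/\Gamma$. There the square root of the torsion is a Pfaffian. Proposition \ref{residue} would still apply if this Pfaffian could be realized by a class over $\Z$, but we have not constructed one. We have also matched the index with Chern-Simons theory only in one higher-rank family. Finally, the proof produces an integer without producing a graded vector space, and it would be interesting to identify the ground states that it counts.

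\appendix
\section{Finiteness of the Ring of Wilson Loops}\label{app}

We show that every $f\in\Z[A]^H$ is integral over $\Z$ on each reduced irreducible component of $R$. Since $\Z[A]^H$ is finitely generated, this gives the finiteness used in \S\ref{sec:integer}. The argument is a standard application of Bruhat-Tits theory, as in \cite{Serre}.

Let $K$ be the function field of the component, and let $\rho:\Gamma\to G(K)$ be its generic point. If $f(\rho)$ is not integral over $\Z$, then the finitely generated field $K$ has a discrete valuation that is negative on $f(\rho)$. Complete $K$ at this valuation. The finite group $\rho(\Gamma)$ fixes a point in the building of the split group $G$ over $K$ \cite{BT}, and hence fixes the barycenter of a facet. After conjugation, this barycenter is a rational point of the standard apartment.

Over a sufficiently ramified finite extension $K'$, that point is a translate of the origin by an element of the split torus. The stabilizer of the origin is $G(\cO_{K'})$. So $\rho$ is conjugate to a homomorphism into $G(\cO_{K'})$. As $f$ is invariant and defined over $\Z$, we get $f(\rho)\in\cO_{K'}$, a contradiction.

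\end{document}
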